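\documentclass{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Fam}{\mathcal F}
\newcommand{\Reg}{\mathcal O}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Complementary pairs and the number of spheres of a finite lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A problem of Lov\'asz and Stanley asks how large the M\"obius number of an
$N$-element lattice can be. Subspace lattices reach $N^{2-\varepsilon}$, and
Stanley suggested that the exponent $2$ is best possible. We bound the top
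Betti number of an arbitrary finite lattice in terms of its number of
complementary pairs, with equality for Boolean algebras. It follows that $2$
is the correct exponent for Cohen--Macaulay lattices of length $o(\log N)$.
For each fixed length, only finitely many Cohen--Macaulay lattices can have
$|\mu|\geq N^2$, and every Cohen--Macaulay lattice has $|\mu|\leq N^{8/3}$.
The main tool is a sharp extension of the K\H{o}v\'ari--S\'os--Tur\'an bound
for point--line incidences to flags in lattices of any length.
\end{abstract}
\maketitle

\section{Introduction}

Jen\v ca and Sarkoci \cite{JS} proved that the proper part of the lattice
$\Reg(P)$ of order-preserving partitions of a connected poset $P$ is homotopy
equivalent to a wedge of top-dimensional spheres, one for each linear
extension of $P$. Schweig and Woodroofe \cite{SW} later showed that $\Reg(P)$
is shellable. Such a lattice can have many more spheres than elements.
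However, a linear extension is determined by a pair of complementary
partitions (Example \ref{ex:linext}), so the number of spheres is at most the
square of the number of elements.

Whether a quadratic bound holds in general is an old question. Stanley
\cite[Exercise~3.96]{Sta}, following a suggestion of Lov\'asz, asked for the
maximum of $|\mu(\hat 0,\hat 1)|$ over all lattices with $N$ elements. He noted
that subspace lattices give $N^{2-\varepsilon}$ and considered it plausible
that this is best possible. The corresponding problem for posets, where the
maximum is exponential, was solved by Ziegler \cite{Zie}, who also obtained
partial results for lattices. Related extremal problems are treated in
\cite{SYZ,Koz}. The best published upper bound for lattices that we know is
$N^{O(\log^2N)}$. It follows from the short inclusion--exclusion formulas of
Goaoc, Matou\v sek, Pat\'ak, Safernov\'a and Tancer \cite{GMPST}.

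Let $L$ be a lattice of length $r$ with $N$ elements, let $c(L)\leq N^2$ be the
number of ordered pairs of complementary elements, and suppose that the top
Betti number $\beta$ of $L$ is nonzero. We will prove (Theorem \ref{thm:main})
that
$$
\beta\leq c(L)\Bigl(\frac12+\frac{\ln\beta}{2r}\Bigr)^{r}
\qquad\text{and}\qquad
\beta\leq c(L)^{4/3}.
$$
For Cohen--Macaulay lattices, which include the geometric lattices, the
supersolvable lattices and the lattices $\Reg(P)$, this gives
$$
|\mu(\hat 0,\hat 1)|\leq N^{2+o(1)}\qquad\text{whenever }r=o(\log N),
$$
and the exponent $2$ cannot be lowered. On the way we prove that a graded,
relatively complemented lattice has at most $r!\,c(L)/2^r$ maximal chains
(Corollary \ref{coro:chains}).

That nonzero homology forces the existence of complements is due to Crapo
\cite{Cra} (for the M\"obius function) and Bj\"orner \cite{Bjo81}; our result
may be viewed as a counting counterpart. The idea of recovering a flag from two
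almost independent elements comes from the proof of the
K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}.

We do not solve the problem of Lov\'asz and Stanley in full. When $r$ is
proportional to $\log N$, our exponent may be larger than $2$, although it
never exceeds $8/3$. Moreover, the method controls only the top homology of
intervals, so it does not bound the M\"obius number of an arbitrary lattice.

\section{Preliminaries}

We refer to \cite[Chapter~3]{Sta} for posets, to \cite{Bjo80} for shellable and
Cohen--Macaulay posets, and to \cite{CT} for entropy. All lattices are finite,
all random variables take finitely many values, and $\K$ is a fixed field.

A chain with $r+1$ elements has {\em length} $r$. The length of a lattice is
the largest length of a chain in it. If $L$ has length $r$, a {\em flag} of $L$
is a chain
$$
F=(\hat 0=F_0<F_1<\dots<F_r=\hat 1)
$$
of length $r$. We do not assume that $L$ is graded. Still, the interval
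$[F_i,F_j]$ has length $j-i$; in particular, $F_{i+1}$ covers $F_i$. We write
$W_k$ for the number of elements that occur as $F_k$ in some flag.

For $0<i<r$, two flags $F,F'$ are {\em $i$-adjacent} if they differ in position
$i$ and nowhere else. In this case
\begin{equation}\label{eq:adj}
F_i\wedge F_i'=F_{i-1},\qquad F_i\vee F_i'=F_{i+1}.
\end{equation}
An {\em $i$-panel} is a set consisting of a flag and all flags $i$-adjacent to
it.

A {\em cycle} of $L$ is a function $\xi$ from the set of flags to $\K$ whose
sum over every panel is zero. We write $Z(L)$ for the vector space of cycles
and put $\beta(L)=\dim Z(L)$. For $r\leq1$ we have $\beta(L)=1$. For $r\geq2$,
$$
Z(L)=\tilde H_{r-2}(\Delta(\hat L);\K),
$$
where $\Delta(\hat L)$ is the order complex of
$\hat L=L\setminus\{\hat0,\hat1\}$. So if $\Delta(\hat L)$ is homotopy
equivalent to a wedge of $(r-2)$-spheres, then $\beta(L)$ is their number.

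A lattice is {\em Cohen--Macaulay} (over $\K$) if the reduced homology of each
open interval vanishes below the top dimension. Since the M\"obius function is
a reduced Euler characteristic, such a lattice satisfies
\begin{equation}\label{eq:cm}
|\mu(u,v)|=\beta([u,v])\qquad\text{for all }u\leq v.
\end{equation}

We write $X\sim Y$ if the random variables $X,Y$ have the same distribution.
Entropy $H$ and mutual information $I$ are taken with natural logarithms, so
$$
I(X;Y)=H(X)+H(Y)-H(X,Y)=\sum_{x,y}p(x,y)\ln\frac{p(x,y)}{p(x)p(y)}.
$$
If $X$ takes at most $n$ values, then $H(X)\leq\ln n$. If $Z$ and $Y'$ are
conditionally independent given $(A,Y)$, then
\begin{equation}\label{eq:info}
I(Z;Y')\leq I(Y;Y')+I(Z;A\mid Y).
\end{equation}
Indeed, $I(Z;Y')\leq I(Y,Z;Y')=I(Y;Y')+I(Z;Y'\mid Y)$, and the last term is at
most $I(Z;A,Y'\mid Y)=I(Z;A\mid Y)$.

We shall need the marriage theorem in the following form.

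\begin{theorem}[\cite{Hal}]\label{thm:hall}
Let $R\subseteq\{1,\dots,r\}^2$. If there is no permutation $\sigma$ with
$(i,\sigma(i))\in R$ for all $i$, then there are $S,T\subseteq\{1,\dots,r\}$
such that $|S|+|T|>r$ and $R\cap(S\times T)=\emptyset$.
\end{theorem}

\section{Complementary pairs}

A {\em complementary pair} of $L$ is an ordered pair $(y,y')$ with
$y\wedge y'=\hat0$ and $y\vee y'=\hat1$. The number of complementary pairs is
denoted by $c(L)$. Every pair of elements is complementary in exactly one
interval, hence
\begin{equation}\label{eq:pairs}
\sum_{u\leq v}c([u,v])=|L|^2.
\end{equation}

\begin{example}\label{ex:linext}
Let $P$ be a connected poset with $n\geq3$ elements and let $x_1x_2\dots x_n$
be a linear extension. The order-preserving partitions
$$
x_1x_2\mid x_3x_4\mid\cdots\qquad\text{and}\qquad
x_1\mid x_2x_3\mid x_4x_5\mid\cdots
$$
are complementary in $\Reg(P)$. They determine the word $x_1\dots x_n$ up to
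reversal, and the reversed word is not a linear extension. By \cite{JS},
$\beta(\Reg(P))$ is the number of linear extensions of $P$, so
$\beta(\Reg(P))\leq c(\Reg(P))$.
\end{example}

We would like to encode flags by complementary pairs in any lattice. The
natural induction goes as follows. Suppose that the part of a flag above its
atom $a$ is encoded by a complementary pair $(y,y')$ of $[a,\hat1]$. This pair
also determines $a=y\wedge y'$. To make it complementary in $L$, we replace $y$
by a lower cover $z$ with $a\not\leq z$.

This replacement loses information. However, the dual induction step replaces
an element by an upper cover, and we will show that on average the losses and
gains of the two steps almost cancel. For this to work, we need flags that can
be changed in every position.

\begin{definition}\label{def:closed}
Let $L$ be a lattice of length $r$.
\begin{enumerate}
\item[(i)] A nonempty set $\Fam$ of flags is {\em closed} if, for every
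$F\in\Fam$ and every $0<i<r$, some member of $\Fam$ is $i$-adjacent to $F$.
\item[(ii)] A random flag $F$ is {\em balanced} if, for every $0<i<r$, it can be
coupled with a random flag $F'\sim F$ that is always $i$-adjacent to $F$.
The random passage from $F$ to $F'$ is called an {\em $i$-move}.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:boolean}
The Boolean algebra with $r$ atoms has $r!$ flags, which form a closed set. It
has $c=2^r$ and $\beta=1$.
\end{example}

\begin{example}\label{ex:subspace}
Let $L$ be the lattice of subspaces of $\mathbb F_q^r$, where $r\geq2$ is fixed
and $q\to\infty$. It is Cohen--Macaulay, with $\beta(L)=q^{\binom r2}$. Its
$\Theta(q^{\binom r2})$ flags form a closed set, and $W_k=\Theta(q^{k(r-k)})$.
Thus $|L|=O(q^{r^2/4})$ and $\beta(L)=\Omega(|L|^{2-2/r})$.
\end{example}

\begin{example}
Take $s\geq2$ copies of the lattice of length two with $p$ atoms and identify
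the top of each copy with the bottom of the next. The result has $s(p+1)+1$
elements, $p^s$ flags and only two complementary pairs. It has no closed set of
flags.
\end{example}

Let $F$ be a random flag and let $x$ be a possible value of $F_k$. We write
$F^{\leq x}$ and $F^{\geq x}$ for $(F_0,\dots,F_k)$ and $(F_k,\dots,F_r)$,
conditioned on $F_k=x$. They are random flags of $[\hat0,x]$ and $[x,\hat1]$.

\begin{lemma}\label{lemma:balanced}
A uniformly random member of a closed set of flags is balanced. If $F$ is
balanced, then so are $F^{\leq x}$ and $F^{\geq x}$.
\end{lemma}
\begin{proof}
A closed set $\Fam$ meets every $i$-panel in no flag or in at least two. Permute
each nonempty intersection cyclically. This is a permutation of $\Fam$ that
takes every flag to an $i$-adjacent one, so it is an $i$-move.

For the second statement, let $(F,F')$ be an $i$-move with $i\neq k$. The
events $F_k=x$ and $F'_k=x$ coincide, so $F\sim F'$ remains true after
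conditioning on this event.
\end{proof}

\begin{lemma}\label{lemma:atoms}
Let $F$ be a balanced random flag of a lattice of length $r\geq1$. There are
random atoms $a_1,\dots,a_r$, coupled with $F$, such that $a_i\sim F_1$ and
$a_1\vee\dots\vee a_i=F_i$ for all $i$.
\end{lemma}
\begin{proof}
Fix $i$. Starting from $F$, perform moves in the positions $i-1,i-2,\dots,1$,
in this order. Call the result $G$ and put $a_i=G_1$. Since $G\sim F$, we have
$a_i\sim F_1$. Moreover, $G_i=F_i$, and \eqref{eq:adj} gives
$G_j\vee F_j=G_{j+1}$ for $1\leq j<i$. By induction on $j$, we obtain
$G_1\vee F_j=G_{j+1}$ for $0\leq j<i$. In particular, $a_i\vee F_{i-1}=F_i$.
\end{proof}

The next lemma says that an atom and a coatom can be made non-incident without
changing their distributions and without making them very dependent.

\begin{lemma}\label{lemma:coupling}
Let $F$ be a balanced random flag of a lattice of length $r\geq1$. There is a
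random pair $(a,z)$ such that $a\sim F_1$, $z\sim F_{r-1}$, always
$a\not\leq z$, and $I(a;z)\leq\ln r$.
\end{lemma}
\begin{proof}
Let $(a_1,\dots,a_r)$ be as in Lemma \ref{lemma:atoms}. Independently of these
atoms, let $(z_1,\dots,z_r)$ be the coatoms given by the dual statement. Thus
$z_j\sim F_{r-1}$ and
$$
a_i\not\leq a_1\vee\dots\vee a_{i-1},\qquad
z_j\not\geq z_1\wedge\dots\wedge z_{j-1}.
$$

Suppose that $a_i\leq z_j$ for all $i\in S$ and $j\in T$. Joining the atoms
$a_i$, $i\in S$, in the order of their indices, we obtain a chain of length
$|S|$ from $\hat0$ to $\bigvee_{i\in S}a_i$. Dually, there is a chain of length
$|T|$ from $\bigwedge_{j\in T}z_j$ to $\hat1$. The first chain lies below the
second, so $|S|+|T|\leq r$. By Theorem \ref{thm:hall}, there is a permutation
$\sigma$, depending on both tuples, such that $a_i\not\leq z_{\sigma(i)}$ for
all $i$.

Choose $\iota\in\{1,\dots,r\}$ uniformly and independently of both tuples, and
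put $a=a_\iota$, $z=z_{\sigma(\iota)}$. The index $\sigma(\iota)$ is also
uniform and independent of both tuples. Hence $a\sim F_1$ and $z\sim F_{r-1}$.
For all elements $u,v$,
$$
\Pr(a=u,z=v)\leq\frac1r\sum_{i,j}\Pr(a_i=u)\Pr(z_j=v)=r\Pr(a=u)\Pr(z=v).
$$
Therefore $I(a;z)\leq\ln r$.
\end{proof}

Let $F$ be a random flag of a lattice of length $r$ and let $0\leq k\leq r$. A
{\em $k$-pair} for $F$ is a random complementary pair $(y,y')$ with $y\sim F_k$
and $y'\sim F_{r-k}$. If a $k$-pair exists, we write $E_k(F)$ for the maximum
of $H(y,y')$ over all $k$-pairs; it is attained by compactness.

\begin{proposition}\label{prop:entropy}
Let $F$ be a balanced random flag of a lattice $L$ of length $r$. Then $F$ has
a $k$-pair for every $k$, and
$$
\frac1{2^r}\sum_{k=0}^r\binom rkE_k(F)\geq H(F)-\ln\frac{(r+1)!}{2^r}.
$$
\end{proposition}
\begin{proof}
We use induction on $r$. The case $r=0$ is trivial, so let $r\geq1$. Write
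$h_k=H(F_k)$, and let $\Ex_a$ and $\Ex_m$ denote the averages over $a\sim F_1$
and $m\sim F_{r-1}$. We claim that, for $0\leq j\leq r-1$, there are $j$-pairs
and $(j+1)$-pairs for $F$, and
\begin{align}
E_j(F)&\geq h_1+\Ex_aE_j(F^{\geq a})+h_j-h_{j+1}-\ln(j+1),\label{eq:down}\\
E_{j+1}(F)&\geq h_{r-1}+\Ex_mE_j(F^{\leq m})+h_{j+1}-h_j-\ln(r-j).\label{eq:up}
\end{align}
The assertion about $(j+1)$-pairs is the assertion about $j$-pairs for the dual
lattice, with $r-1-j$ in place of $j$. So it suffices to construct a $j$-pair
that proves \eqref{eq:down}.

Choose $a\sim F_1$. Given $a$, choose a $j$-pair $(y,y')$ of maximum entropy
for $F^{\geq a}$; it exists by Lemma \ref{lemma:balanced} and the induction
hypothesis. Then
$$
(a,y)\sim(F_1,F_{j+1}),\qquad y'\sim F_{r-j},\qquad
y\wedge y'=a,\qquad y\vee y'=\hat1.
$$
Since $(y,y')$ determines $a$,
\begin{equation}\label{eq:decode}
H(y,y')=H(a)+H(y,y'\mid a)=h_1+\Ex_aE_j(F^{\geq a}).
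\end{equation}

For each value of $y$, the random flag $F^{\leq y}$ is balanced and has length
$j+1$, and its atom is distributed as $a$ given $y$. Apply Lemma
\ref{lemma:coupling} to this flag. Use the resulting coupling to choose a
coatom $z$ of $[\hat0,y]$ given $(a,y)$, conditionally independently of $y'$.
Then
$$
z\sim F_j,\qquad a\not\leq z,\qquad I(z;a\mid y)\leq\ln(j+1).
$$
As $a$ is an atom, $z\wedge y'=z\wedge y\wedge y'=z\wedge a=\hat0$. As $y$
covers $z$, we have $z\vee a=y$, so $z\vee y'=z\vee a\vee y'=\hat1$. Thus
$(z,y')$ is a $j$-pair for $F$. By \eqref{eq:info},
\begin{align*}
H(z,y')&=h_j+H(y')-I(z;y')\\
&\geq h_j+H(y')-I(y;y')-\ln(j+1)\\
&=H(y,y')+h_j-h_{j+1}-\ln(j+1).
\end{align*}
Together with \eqref{eq:decode}, this proves the claim.

In the average of \eqref{eq:down} and \eqref{eq:up}, the terms
$\pm(h_j-h_{j+1})$ cancel. Since $\sqrt{(j+1)(r-j)}\leq(r+1)/2$, we obtain
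$$
\frac{E_j(F)+E_{j+1}(F)}2\geq
\frac{h_1+\Ex_aE_j(F^{\geq a})}2+\frac{h_{r-1}+\Ex_mE_j(F^{\leq m})}2
-\ln\frac{r+1}2.
$$
Multiply this by $\binom{r-1}j/2^{r-1}$ and sum over $j$. By Pascal's rule, the
left-hand side becomes $2^{-r}\sum_k\binom rkE_k(F)$. By the chain rule,
$$
h_1+\Ex_aH(F^{\geq a})=H(F)=h_{r-1}+\Ex_mH(F^{\leq m}).
$$
Hence, by the induction hypothesis, the right-hand side becomes at least
$$
H(F)-\ln\frac{r!}{2^{r-1}}-\ln\frac{r+1}2=H(F)-\ln\frac{(r+1)!}{2^r},
$$
as required.
\end{proof}

\begin{theorem}\label{thm:flags}
Let $\Fam$ be a closed set of flags of a lattice $L$ of length $r$. Then
\begin{equation}\label{eq:flags}
|\Fam|\leq\frac{r!}{2^r}\,c(L)
\end{equation}
and
\begin{equation}\label{eq:whitney}
|\Fam|\leq\frac{(r+1)!}{2^r}\prod_{k=1}^{r-1}W_k^{\binom rk/2^{r-1}}.
\end{equation}
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:entropy} to a uniformly random $F\in\Fam$, for which
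$H(F)=\ln|\Fam|$. The estimate $E_k(F)\leq\ln W_k+\ln W_{r-k}$, with
$W_0=W_r=1$, gives \eqref{eq:whitney}. The estimate $E_k(F)\leq\ln c(L)$ gives
\begin{equation}\label{eq:weak}
\frac{2^r|\Fam|}{r!}\leq(r+1)\,c(L).
\end{equation}

To remove the factor $r+1$, consider the power $L^t$. It has length $rt$, and
$c(L^t)=c(L)^t$. Let $\Fam_t$ be the set of its flags that are obtained by
shuffling the steps of $t$ members of $\Fam$, one in each coordinate. Then
$|\Fam_t|=(rt)!\,(|\Fam|/r!)^t$. The set $\Fam_t$ is closed: two consecutive
steps in different coordinates can be interchanged, and two consecutive steps
in the same coordinate can be altered because $\Fam$ is closed. Applied to
$\Fam_t$, inequality \eqref{eq:weak} reads
$$
\Bigl(\frac{2^r|\Fam|}{r!}\Bigr)^t\leq(rt+1)\,c(L)^t.
$$
Taking $t$-th roots and letting $t\to\infty$, we obtain \eqref{eq:flags}.
\end{proof}

Both bounds are sharp for every $r$. Boolean algebras give equality in
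\eqref{eq:flags}. Since $\sum_k\binom rkk(r-k)/2^{r-1}=\binom r2$, subspace
lattices attain \eqref{eq:whitney} up to a factor that depends only on $r$. For
$r=3$, \eqref{eq:whitney} bounds the number of incidences between $n$ points
and $n$ lines by $O(n^{3/2})$, as in \cite{KST}.

\begin{corollary}\label{coro:chains}
Let $L$ be a graded lattice of length $r$ in which no interval of length two is
a chain; for example, let $L$ be graded and relatively complemented. Then $L$
has at most $r!\,c(L)/2^r\leq r!\,|L|^2/2^r$ maximal chains.
\end{corollary}
\begin{proof}
The maximal chains are the flags, and they form a closed set.
\end{proof}

\section{The number of spheres}

We now pass from flags to cycles. For $N\geq2$ and $r\geq1$, put
$$
B(N,r)=\min\Bigl\{N^2\Bigl(1+\frac{4\ln N}{3r}\Bigr)^{r},\ N^{8/3}\Bigr\}.
$$

\begin{theorem}[Main result]\label{thm:main}
Let $L$ be a lattice of length $r\geq1$ with $N$ elements. If $\beta(L)>0$,
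then
\begin{equation}\label{eq:main}
\beta(L)\leq c(L)\Bigl(\frac12+\frac{\ln\beta(L)}{2r}\Bigr)^{r}
\qquad\text{and}\qquad
\beta(L)\leq c(L)^{4/3}.
\end{equation}
In all cases,
\begin{equation}\label{eq:total}
\sum_{u\leq v}\beta([u,v])\leq B(N,r).
\end{equation}
\end{theorem}

By Example \ref{ex:boolean}, the first inequality in \eqref{eq:main} is an
equality for Boolean algebras.

For a subspace $V\subseteq Z(L)$, let $\supp V$ be the set of flags on which
some member of $V$ is nonzero. A cycle cannot be nonzero on exactly one flag of
a panel. So if $V\neq0$, then $\supp V$ is closed, and \eqref{eq:flags} already
gives $\beta(L)\leq r!\,c(L)/2^r$. The factor $r!$ can be superpolynomial in
$N$, and our task is to remove it. The plan is as follows.
\begin{enumerate}
\item We show that a cycle is determined by its restrictions to the atoms that
are not below a given coatom (Lemma \ref{lemma:weisner}).
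\item By induction over the coatoms, we show that a space of cycles is
represented at least $r$ times among the atoms, in a suitable weighted sense
(Lemma \ref{lemma:phi}).
\item By induction over the atoms, we deduce a lower bound for $|\supp V|$ that
contains the factor $r!$ (Lemma \ref{lemma:support}).
\item We compare this lower bound with Theorem \ref{thm:flags}.
\end{enumerate}

Let $L$ have length $r\geq1$ and let $\xi\in Z(L)$. For an atom $a$, let
$\xi_a$ be the restriction of $\xi$ to the flags with $F_1=a$, regarded as a
function of $(F_1,\dots,F_r)$. For a subspace $V\subseteq Z(L)$, put
$V_a=\{\xi_a:\xi\in V\}$. If $V_a\neq0$, then $[a,\hat1]$ has length $r-1$ and
$V_a\subseteq Z([a,\hat1])$. Dually, for a coatom $m$ we define $\xi^m$ and
$V^m$ by restriction to the flags with $F_{r-1}=m$.

The first lemma is a homological form of Weisner's theorem \cite{Wei}.

\begin{lemma}\label{lemma:weisner}
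Let $L$ have length $r\geq1$, let $V\subseteq Z(L)$ be a subspace and let $m$ be
a coatom. Then $\dim V\leq\sum_{a\not\leq m}\dim V_a$, where $a$ ranges over
atoms.
\end{lemma}
\begin{proof}
Let $0\neq\xi\in V$. The support of $\xi$ is closed. By Lemmas
\ref{lemma:balanced} and \ref{lemma:atoms}, the join of the atoms $a$ with
$\xi_a\neq0$ is $\hat1$, so one of them is not below $m$. Hence the linear map
$\xi\mapsto(\xi_a)_{a\not\leq m}$ is injective.
\end{proof}

Define $\varphi\colon[0,1]\to\mathbb R$ by $\varphi(x)=x(1-\ln x)$ and
$\varphi(0)=0$. This function is concave, so it lies below its tangent lines:
\begin{equation}\label{eq:tangent}
\varphi(t)\leq x+t\ln(1/x)\qquad(0\leq t\leq1,\ 0<x\leq1).
\end{equation}

\begin{lemma}\label{lemma:phi}
Let $L$ have length $r\geq1$ and let $V$ be a nonzero subspace of $Z(L)$. For
every atom $a$, put $x_a=\dim V_a/\dim V$. Then
$$
\sum_a\varphi(x_a)\geq r.
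$$
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=1$, there is one atom and $x_a=1$. Let $r\geq2$
and let $m_1,\dots,m_s$ be the coatoms. Put
$$
K_j=\{\xi\in V:\xi^{m_1}=\dots=\xi^{m_{j-1}}=0\},\qquad U_j=(K_j)^{m_j}.
$$
Then $V=K_1\supseteq\dots\supseteq K_{s+1}=0$ and $U_j\cong K_j/K_{j+1}$. So
the numbers $p_j=\dim U_j/\dim V$ sum to $1$. From now on, $j$ ranges over the
indices with $p_j>0$. For these indices, $[\hat0,m_j]$ has length $r-1$ and
$U_j$ is a nonzero subspace of $Z([\hat0,m_j])$. Put
$$
x_{aj}=
\begin{cases}
\dim(U_j)_a/\dim U_j&\text{if $a\leq m_j$,}\\
0&\text{otherwise.}
\end{cases}
$$

The spaces $(K_1)_a\supseteq(K_2)_a\supseteq\cdots$ form a filtration of $V_a$.
If $a\leq m_j$, then restriction to the flags through $m_j$ maps $(K_j)_a$ onto
$(U_j)_a$ and maps $(K_{j+1})_a$ to zero. Therefore
\begin{equation}\label{eq:filtration}
x_a\geq\sum_jp_jx_{aj}.
\end{equation}
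In particular, $x_a=0$ implies $x_{aj}=0$, so we may omit the atoms with
$x_a=0$ from all sums.

The induction hypothesis for $U_j$ and \eqref{eq:tangent} give
$$
r-1\leq\sum_{a\leq m_j}\varphi(x_{aj})
\leq\sum_{a\leq m_j}x_a+\sum_ax_{aj}\ln(1/x_a).
$$
Lemma \ref{lemma:weisner} gives $1\leq\sum_{a\not\leq m_j}x_a$. Adding the two
inequalities,
$$
r\leq\sum_ax_a+\sum_ax_{aj}\ln(1/x_a).
$$
Multiply by $p_j$ and sum over $j$. Since $\ln(1/x_a)\geq0$, it follows from
\eqref{eq:filtration} that
$r\leq\sum_ax_a+\sum_ax_a\ln(1/x_a)=\sum_a\varphi(x_a)$.
\end{proof}

\begin{lemma}\label{lemma:support}
Let $L$ have length $r$, let $V$ be a nonzero subspace of $Z(L)$ and let
$0\leq\theta<1$. Then
$$
|\supp V|\geq r!\,\bigl((1-\theta)e^\theta\bigr)^r(\dim V)^\theta.
$$
\end{lemma}
\begin{proof}
Write $\kappa=(1-\theta)e^\theta$. For $0<x\leq1$, the inequality
$t\leq e^{t-1}$ with $t=(1-\theta)(1-\ln x)$ gives
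$\kappa\varphi(x)\leq x^\theta$.

We use induction on $r$, the case $r=0$ being trivial. Let $r\geq1$ and let $a$
range over the atoms with $V_a\neq0$. Sorting the flags by their atoms, we get
\begin{align*}
|\supp V|=\sum_a|\supp V_a|
&\geq(r-1)!\,\kappa^{r-1}(\dim V)^\theta\sum_ax_a^\theta\\
&\geq(r-1)!\,\kappa^{r}(\dim V)^\theta\sum_a\varphi(x_a).
\end{align*}
By Lemma \ref{lemma:phi}, the last sum is at least $r$.
\end{proof}

\begin{proof}[Proof of the main result]
Suppose that $\beta=\beta(L)>0$. Applying Lemma \ref{lemma:support} to $Z(L)$
and Theorem \ref{thm:flags} to the closed set $\supp Z(L)$, we obtain
\begin{equation}\label{eq:theta}
c(L)\geq\bigl(2(1-\theta)e^\theta\bigr)^r\beta^\theta\qquad(0\leq\theta<1).
\end{equation}
Put $\lambda=(\ln\beta)/r$ and $\theta=\lambda/(1+\lambda)$. Then
$1-\theta=1/(1+\lambda)$ and
$e^{\theta r}\beta^\theta=e^{\theta(1+\lambda)r}=\beta$. So \eqref{eq:theta}
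becomes the first inequality in \eqref{eq:main}. For $\theta=3/4$ we have
$2(1-\theta)e^\theta=e^{3/4}/2>1$, and \eqref{eq:theta} gives the second one.

It remains to prove \eqref{eq:total}. Let $J$ be an interval of $L$ of length
$\ell$. We claim that
$$
\beta(J)\leq c(J)\,N^{2/3}
\qquad\text{and}\qquad
\beta(J)\leq c(J)\Bigl(1+\frac{4\ln N}{3r}\Bigr)^r.
$$
This is clear if $\beta(J)=0$, and also if $\ell=0$, when $\beta(J)=c(J)=1$.
Otherwise \eqref{eq:main} applies to $J$. Since $c(J)\leq N^2$, we get the
first claim, and also $\ln\beta(J)\leq\frac83\ln N$. Hence
$$
\beta(J)\leq c(J)\Bigl(1+\frac{4\ln N}{3\ell}\Bigr)^\ell.
$$
The last factor increases with $\ell$, and $\ell\leq r$, so the second claim
follows. Summing both claims over all intervals and using \eqref{eq:pairs}, we
obtain \eqref{eq:total}.
\end{proof}

\begin{corollary}\label{coro:cm}
Let $L$ be a Cohen--Macaulay lattice of length $r\geq2$ with $N$ elements.
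\begin{enumerate}
\item[(a)] We have $\sum_{u\leq v}|\mu(u,v)|\leq B(N,r)\leq N^{8/3}$.
\item[(b)] For every $\varepsilon>0$ there is $\delta>0$, depending only on
$\varepsilon$, such that $r\leq\delta\ln N$ implies
$|\mu(\hat0,\hat1)|\leq N^{2+\varepsilon}$. This becomes false if $2$ is
replaced by any smaller number.
\item[(c)] We have
$$
|\mu(\hat0,\hat1)|\leq\frac{(r+1)!}{2^r}\,N^{2-2^{2-r}}.
$$
In particular, for each $r$, all but finitely many Cohen--Macaulay lattices of
length $r$ satisfy $|\mu(\hat0,\hat1)|<N^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from \eqref{eq:cm} and \eqref{eq:total}. For (b), put
$\rho=r/\ln N$. Then
$$
\frac{\ln B(N,r)}{\ln N}\leq2+\rho\ln\Bigl(1+\frac4{3\rho}\Bigr),
$$
which tends to $2$ as $\rho\to0$. The optimality follows from Example
\ref{ex:subspace}, with $r$ large and fixed and $q\to\infty$. For (c), we may
assume that $\beta(L)>0$. Use $\beta(L)\leq|\supp Z(L)|$ and
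\eqref{eq:whitney}, where $W_k\leq N$ and the exponents sum to $2-2^{2-r}$.
\end{proof}

To bound the M\"obius number, it is enough to have the Cohen--Macaulay property
away from $\hat0$ and $\hat1$. This puts no restriction on the homotopy type of
$\Delta(\hat L)$, since the face lattice of any simplicial complex satisfies
it.

\begin{corollary}\label{coro:local}
Let $L$ be a lattice of length $r\geq1$ with $N$ elements, such that $[u,v]$ is
Cohen--Macaulay whenever $\hat0<u\leq v<\hat1$. Then
$|\mu(\hat0,\hat1)|\leq B(N,r)$.
\end{corollary}
\begin{proof}
Applying the defining recurrence of $\mu$ once from each side, we get
$$
\mu(\hat0,\hat1)=-1+\sum_{\hat0<u\leq v<\hat1}\mu(u,v).
$$
Since $\beta([\hat0,\hat0])=1$, the bound follows from \eqref{eq:cm} and
\eqref{eq:total}.
\end{proof}

\end{document}
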